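\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\eps}{\epsilon}

\title{KPZ for multiplicative cascades\\ by induction on dyadic intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the KPZ formula of Benjamini and Schramm, which expresses the Hausdorff dimension of a Borel subset of $[0,1]$ in the random metric of a multiplicative cascade in terms of its Euclidean dimension. The lower bound is obtained by estimating the expected cost of the cheapest dyadic cover, one generation at a time. No auxiliary random measure and no energy estimate are needed, and the hypothesis on negative moments of the weights can be dropped.
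\end{abstract}

\section{Introduction}

The KPZ formula of Knizhnik, Polyakov and Zamolodchikov~\cite{KPZ} predicts how the dimension of a fractal changes when Euclidean geometry is replaced by the random geometry of two dimensional quantum gravity. Prompted by the work of Duplantier and Sheffield~\cite{DS}, Benjamini and Schramm~\cite{BS} proved a version for Hausdorff dimension on the interval. A multiplicative cascade with weight $W$ defines a random metric $\rho$ on $[0,1]$. Their theorem says that if a set has Euclidean dimension $\zeta_0$, then its dimension $\zeta$ with respect to $\rho$ a.s.\ satisfies
\begin{equation}\label{e.KPZ}
\zeta_0=\zeta-\log_2\E[W^\zeta]\,.
\end{equation}

The upper bound on $\zeta$ is a first moment computation, and the difficulty lies in the lower bound. In~\cite{BS}, a Frostman measure on the set is multiplied by a second cascade, with weights proportional to $W^s$. One then bounds the expected $\rho$-energy of the resulting measures, shows that their limit does not vanish, and passes to the limit in the energy. This requires negative moments of the total mass of the cascade, which are established separately under the assumption that $\E[W^{-s}]<\infty$ for $s<1$. The later proofs that we know of follow the same plan. These include the extensions in~\cite{RV} and~\cite{Ba}, the short proof for Gaussian multiplicative chaos in the appendix of~\cite{BJRV}, and the proof in~\cite{BKNSW}, which treats critical cascades and needs negative moments only of order less than $1/2$.

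The purpose of this note is to replace all of these steps by one elementary inequality. Give each dyadic interval $I$ a random cost $c(I)$, which is monotone under inclusion, and let $H(I)$ be the least cost of covering the part of our set that lies in $I$. If $I'$ and $I''$ are the halves of $I$, then
$$
H(I)\ge H(I')+\Bigl(1-\frac{H(I')}{c(I')}\Bigr)H(I'')\,.
$$
For a cascade, the two factors in the last term are independent. Hence, in expectation, either $H$ is almost additive at $I$, or $H(I')$ is already comparable to $c(I')$. An induction then bounds $\E[H]$ from below by the Euclidean Hausdorff content. The only information needed about the lower tail of the total mass is that the mass is a.s.\ positive, so~\eqref{e.KPZ} is obtained with no assumption on negative moments. We have not found that statement in the literature.

Cheapest covers of this kind are minimal cutsets in a tree with random capacities. For capacities which are products of independent weights, they were studied by Falconer~\cite{Fa} and by Lyons and Pemantle~\cite{LP}. Theorem~1 of~\cite{LP} is a close relative of~\eqref{e.KPZ}; its lower bound is proved by large deviations and a comparison with percolation. Taking expectations in the cutset recursion is also an old idea (see the proof of Theorem~3 in~\cite{LP}), and the inequality above is modelled on the recursion $p'+(1-p')\,p''$ for survival probabilities in percolation on trees, for which see~\cite{Ly}. What we add is the use of the true masses of the intervals as capacities. Their monotonicity gives the inequality directly, with no change of measure and no grouping of generations. The upper bound and the appeal to the zero-one law are essentially as in~\cite{BS}.

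\medskip

Section~\ref{s.setup} fixes the notation, and Section~\ref{s.haus} contains the theorem and its proof. The known facts which make $\rho$ a metric are proved in the appendix. Beyond textbook material, we quote only one result: a Borel set contains compact subsets of nearly the same dimension.

\section{Setup}\label{s.setup}

Let $\II_n$ be the collection of intervals $[k2^{-n},(k+1)2^{-n})$, $0\le k<2^n$, and put $\II:=\bigcup_{n\ge0}\II_n$. The members of $\II$ are called dyadic. They miss the point $1$, which has no effect on dimensions. For $x\in[0,1)$, write $I_n(x)$ for the member of $\II_n$ containing $x$.

Throughout, $W$ is a random variable satisfying
\begin{equation}\label{e.W}
\P[W>0]=1,\qquad \E[W]=1,\qquad \E[W\log_2W]<1\,,
\end{equation}
and the weights $W_I$, $I\in\II$, are independent copies of $W$. Let $\mu_n$ be the measure on $[0,1]$ with density $\prod_{j<n}W_{I_j(x)}$. For $I\in\II$ define
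$$
Q_I:=|I|\prod_{J\in\II,\ J\supsetneq I}W_J\,,\qquad
\ell_I:=\liminf_{n\to\infty}\frac{\mu_n(I)}{Q_I}\,,
$$
and set $\ell:=\ell_{[0,1)}$. Once $2^{-n}\le|I|$, the ratios $\mu_n(I)/Q_I$ form a positive martingale of mean $1$, which involves only the weights $W_J$ with $J\subset I$. Thus the $\liminf$ is a.s.\ a limit, $\ell_I$ is independent of $Q_I$ and has the law of $\ell$, and $\E[\ell]\le1$.

The following background result on Mandelbrot's cascades~\cite{Man} is due to Kahane and Peyri\`ere~\cite{KP}; for the absence of atoms in this generality see~\cite{BS}. A proof is included in the appendix.

\begin{theorem}\label{t.bg}
Almost surely, $\mu_n$ converges weakly to a measure $\mu$ without atoms, and $\mu(I)=Q_I\,\ell_I>0$ for every $I\in\II$.
\end{theorem}

The random metric is $\rho(x,y):=\mu[x,y]$ for $x\le y$. By Theorem~\ref{t.bg}, it induces the usual topology, and the $\rho$-diameter of an interval is its $\mu$-measure.

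For $t>0$, the $t$-dimensional Hausdorff content of a set $A$ in a metric space is the infimum of $\sum_i(\operatorname{diam}U_i)^t$ over countable covers of $A$. The Hausdorff dimension is the infimum of those $t$ for which the content vanishes. In either of our two metrics, the content is unchanged if the $U_i$ are required to be relatively open subintervals of $[0,1]$. We write $\dim$ and $\dim_\rho$ for the two dimensions, and $C_t$ for the Euclidean content. Note that $C_t$ is subadditive, and that $C_t(A)\le|I|^t$ when $A\subset I$.

\section{Hausdorff dimension}\label{s.haus}

\begin{theorem}\label{t.main}
Assume~\eqref{e.W}. Let $K\subset[0,1]$ be a deterministic nonempty Borel (or analytic) set, and let $\zeta_0:=\dim K$. Then the equation
$$
2^{\zeta_0}=\frac{2^{\zeta}}{\E[W^\zeta]}
$$
has exactly one solution $\zeta\in[0,1]$, and $\dim_\rho K=\zeta$ a.s.
\end{theorem}

This is Theorem~3.1 of~\cite{BS} without its hypothesis on negative moments. The regularity of $K$ is left implicit in~\cite{BS}, where it is needed for Frostman's lemma. Remark~\ref{r.borel} explains why it cannot be omitted.

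For example, if $\log W$ is Gaussian with variance $\sigma^2<\log4$, then $\E[W^s]=e^{\sigma^2s(s-1)/2}$, and we recover the quadratic KPZ relation
$$
\zeta_0=\zeta+\frac{\sigma^2}{\log4}\,\zeta\,(1-\zeta)\,.
$$

\medskip

Put $\phi(s):=s-\log_2\E[W^s]$, so that the equation in the theorem is $\zeta_0=\phi(\zeta)$. By independence and Jensen's inequality, for $I\in\II$ and $s\in[0,1]$,
\begin{equation}\label{e.mom}
\E[Q_I^s]=|I|^{\phi(s)},\qquad
\E[\mu(I)^s]=|I|^{\phi(s)}\,\E[\ell^s]\le|I|^{\phi(s)}.
\end{equation}

\begin{lemma}\label{l.phi}
The function $\phi$ is an increasing homeomorphism of $[0,1]$.
\end{lemma}

\begin{proof}
The function $2^{-\phi(s)}=\E[(W/2)^s]$ is convex and continuous on $[0,1]$, with values $1$ and $1/2$ at the endpoints. Its left derivative at $1$ is $\E[(W/2)\log(W/2)]$, which is negative by~\eqref{e.W}. It is therefore strictly decreasing.
\end{proof}

\begin{theorem}\label{t.upper}
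If $K\subset[0,1]$, $s\in(0,1]$ and $\phi(s)>\dim K$, then $\dim_\rho K\le s$ a.s.
\end{theorem}

\begin{proof}
Every subinterval of $[0,1)$ is covered by two dyadic intervals of at most twice its length. So for each $j$ there is a deterministic cover $\mathcal C_j\subset\II$ of $K\setminus\{1\}$ with $\sum_{I\in\mathcal C_j}|I|^{\phi(s)}\le2^{-j}$. By~\eqref{e.mom}, the sum $\sum_j\sum_{I\in\mathcal C_j}\mu(I)^s$ has finite mean. Hence $\sum_{I\in\mathcal C_j}\mu(I)^s\to0$ a.s.
\end{proof}

\begin{theorem}\label{t.lower}
If $K\subset[0,1]$ is compact, $s\in(0,1]$ and $\phi(s)<\dim K$, then $\dim_\rho K\ge s$ a.s.
\end{theorem}

\begin{proof}
Choose $\eps>0$ with $t:=\phi(s)+2\eps<\dim K$. Then $t<1$ and $C_t(K)>0$. Define the cost of $I\in\II$ to be
$$
c(I):=|I|^\eps\,\mu(I)^s.
$$
Fix $n$. For $I\in\II$ with $|I|\ge2^{-n}$, let $H(I)$ be the least total cost of a cover of $K\cap I$ by dyadic subintervals of $I$ of length at least $2^{-n}$. Let $R(I):=H(I)/c(I)\in[0,1]$. The common factor $Q_I^s$ cancels in this ratio, so $R(I)$ depends only on the weights $W_J$ with $J\subset I$.

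\medskip\noindent\emph{The recursion.}
Suppose that $|I|>2^{-n}$, and let $I'$ and $I''$ be the left and right halves of $I$. Then $H(I)=\min\{c(I),\,H(I')+H(I'')\}$. It follows that
\begin{equation}\label{e.key}
H(I)\ge H(I')+\bigl(1-R(I')\bigr)H(I'')\,.
\end{equation}
Indeed, the right side is at most $H(I')+H(I'')$. It is also at most $R(I')\,c(I')+(1-R(I'))\,c(I'')$, which is a convex combination of two numbers not exceeding $c(I)$.

Since $H(I'')$ involves none of the weights $W_J$ with $J\subset I'$, it is independent of $R(I')$. Therefore
\begin{equation}\label{e.rec}
\E[H(I)]\ge\E[H(I')]+\bigl(1-\E[R(I')]\bigr)\,\E[H(I'')]\,.
\end{equation}

\medskip\noindent\emph{The induction.}
Set $h(I):=|I|^\eps\,\E[H(I)]$ and $\eta:=1-2^{-\eps}$. As $\ell>0$ a.s., there is a $\lambda>0$ with $\P[\ell^s<\lambda]\le\eta/2$. Put $\delta:=\lambda\eta/2$, and note that $\delta$ does not depend on $n$. Since $Q_I$ is independent of $(\ell_I,R(I))$ and $0\le R(I)\le1$, we get from~\eqref{e.mom} that
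$$
h(I)=|I|^t\,\E[\ell_I^s\,R(I)]\ge|I|^t\,\lambda\,\bigl(\E[R(I)]-\eta/2\bigr).
$$
In particular,
\begin{equation}\label{e.large}
\E[R(I)]\ge\eta\quad\Longrightarrow\quad h(I)\ge\delta\,|I|^t.
\end{equation}
We show, by induction from short intervals to long ones, that
\begin{equation}\label{e.claim}
h(I)\ge\tfrac12\,\delta\,C_t(K\cap I)\,.
\end{equation}
If $|I|=2^{-n}$, then either $K\cap I$ is empty, or $R(I)=1$ and~\eqref{e.large} applies. Now let $|I|>2^{-n}$. If $\E[R(I')]\ge\eta$, then~\eqref{e.rec} and~\eqref{e.large} give
$$
h(I)\ge h(I')\ge\delta\,2^{-t}\,|I|^t\ge\tfrac12\,\delta\,C_t(K\cap I)\,.
$$
Otherwise $1-\E[R(I')]>2^{-\eps}$, and multiplying~\eqref{e.rec} by $|I|^\eps$ gives $h(I)\ge h(I')+h(I'')$. Then~\eqref{e.claim} follows from the induction hypothesis and the subadditivity of $C_t$.

\medskip\noindent\emph{Arbitrary covers.}
As $n\to\infty$, the variables $H\bigl([0,1)\bigr)\le\ell^s$ decrease to a limit $H_\infty$. By~\eqref{e.claim} and dominated convergence, $\E[H_\infty]\ge\delta\,C_t(K)/2>0$. Changing finitely many weights multiplies all the costs by factors bounded away from $0$ and $\infty$. Thus $\{H_\infty>0\}$ is a tail event, and by Kolmogorov's zero-one law it has probability $1$.

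Let $(U_i)$ be any cover of $K$ by relatively open subintervals of $[0,1]$. By compactness, if $n$ is large, then each interval of $\II_n$ that meets $K$ lies in some $U_i$. Hence $K\setminus\{1\}$ is covered by those maximal dyadic subintervals of the sets $U_i$ that have length at least $2^{-n}$. An interval has at most two maximal dyadic subintervals of any given length, so
$$
H_\infty\le\sum_i\sum_{k\ge0}2\cdot2^{-k\eps}\,\mu(U_i)^s=\frac2\eta\sum_i\mu(U_i)^s.
$$
The $s$-dimensional content of $K$ in the metric $\rho$ is therefore at least $\eta H_\infty/2$, which is a.s.\ positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Lemma~\ref{l.phi}, the unique solution is $\zeta=\phi^{-1}(\zeta_0)$. We always have $\dim_\rho K\le1$, since $([0,1],\rho)$ is isometric to $[0,\ell]$. Applying Theorem~\ref{t.upper} to all rational $s\in(\zeta,1]$ gives $\dim_\rho K\le\zeta$ a.s.

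For the reverse inequality we use the classical fact that the dimension of a Borel or analytic subset of the line is the supremum of the dimensions of its compact subsets (Davies~\cite{Da}; see also~\cite[Chapter~8]{Mat}). For each rational $s\in(0,\zeta)$, it provides a compact $K'\subset K$ with $\dim K'>\phi(s)$. By Theorem~\ref{t.lower}, $\dim_\rho K\ge\dim_\rho K'\ge s$ a.s.
\end{proof}

\begin{remark}\label{r.borel}
Under the continuum hypothesis, the formula fails for some non-measurable set whenever $W$ is not constant. In that case $\phi(1/2)>1/2$, so we may pick $\alpha$ with $1<\alpha<2\phi(1/2)$. By~\eqref{e.mom},
$$
\P\bigl[\mu(I_n(x))>2^{-\alpha n}\bigr]\le2^{n(\alpha/2-\phi(1/2))}.
$$
Let $A$ be the set of $x$ such that $\mu(I_n(x))\le2^{-\alpha n}$ for all large $n$. By Borel--Cantelli and Fubini, $A$ a.s.\ has full Lebesgue measure. Also $\dim_\rho A\le1/\alpha$, because $\II_n$ has only $2^n$ members. The continuum hypothesis yields an uncountable set $S\subset[0,1]$ whose intersection with every Lebesgue null set is countable~\cite{Si}. This set is not null, so $\dim S=1$. But $S\setminus A$ is a.s.\ countable, and so $\dim_\rho S\le1/\alpha<1=\phi^{-1}(1)$.
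\end{remark}

\appendix
\section{Background on the cascade measure}

Nothing here is new. The entropy recursion and the argument excluding atoms are from the appendix of~\cite{BS}, and the use of square roots to shorten the former is borrowed from~\cite{KP}.

\begin{lemma}\label{l.pos}
Under~\eqref{e.W}, $\ell>0$ a.s.
\end{lemma}

\begin{proof}
Let $\ell_n:=\mu_n[0,1]$, $b_n:=\E[\ell_n\log\ell_n]$ and $\gamma:=-\E[W\log(W/2)]>0$. The variable $\ell_{n+1}$ has the law of $W(X+Y)/2$, where $X$ and $Y$ are copies of $\ell_n$ and $W,X,Y$ are independent. Expanding the logarithm and using symmetry, we obtain
$$
b_{n+1}=b_n-\gamma+\E\bigl[X\log(1+Y/X)\bigr].
$$
Since $\log(1+u)\le\sqrt u$ for $u\ge0$, the last term is at most $\E[\sqrt{\ell_n}]^2\le1$. In particular, every $b_n$ is finite. As $\ell_n$ is a martingale and $x\log x$ is convex, $b_{n+1}\ge b_n$. Hence $\E[\sqrt{\ell_n}]^2\ge\gamma$ for all $n$. The sequence $\sqrt{\ell_n}$ is bounded in $L^2$ and converges a.s., so $\E[\sqrt\ell]\ge\sqrt\gamma$. Thus $p:=\P[\ell=0]<1$. Finally, $\ell=W_{[0,1)}\,(\ell_{[0,1/2)}+\ell_{[1/2,1)})/2$ gives $p=p^2$, and so $p=0$.
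\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.bg}]
Almost surely, for every $I\in\II$ the limit $m(I):=\lim_n\mu_n(I)=Q_I\,\ell_I$ exists, and it is positive by Lemma~\ref{l.pos}. As $k\to\infty$, the numbers $\max_{I\in\II_k}m(I)$ decrease to a limit $Z\le\ell$. Splitting $[0,1)$ into halves, we have $Z=W_{[0,1)}\max(Z',Z'')/2$, where $Z'$ and $Z''$ are copies of $Z$ and the three variables on the right are independent. Consequently,
$$
\E[\max(Z',Z'')]=2\,\E[Z]=\E[Z'+Z'']<\infty\,.
$$
This forces $\min(Z',Z'')=0$ a.s., and hence $Z=0$ a.s.\ by independence.

It follows that the increasing function $F(r):=\lim_n\mu_n[0,r]$, defined for dyadic rationals $r$, a.s.\ extends continuously to $[0,1]$. By monotonicity, $\mu_n[0,x]\to F(x)$ for every $x$. So $\mu_n$ converges weakly to the atomless measure $\mu$ with distribution function $F$, and $\mu(I)=m(I)$ for all $I\in\II$.
\end{proof}

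\end{document}
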